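\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BV}{\mathbb V}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\newcommand{\fkQ}{\mathfrak Q}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rsp}{\mathrm{sp}}
\DeclareMathOperator{\Spec}{Spec}
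\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}

\title[Semi-stable models for ramified unitary groups]{Semi-stable models for ramified unitary groups at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which local models of ramified unitary groups have an equivariant semi-stable resolution over the integers of the quadratic extension itself. In signature $(n-1,1)$, a splitting model gives such a resolution at every parahoric level. In the other signatures we find a necessary and sufficient condition when the level is given by a vertex lattice, and at every level when $n$ is even. In particular, the resolution always exists at Iwahori level, while at strongly non-special level it exists in no indefinite signature other than $(n-1,1)$ and $(1,n-1)$. The residue characteristic is arbitrary.
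\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
He, Luo and Shi \cite{HLS} construct semi-stable models of unitary Shimura varieties at a ramified prime. Their main theorem assumes that the signature is $(n-1,1)$, that the level is the stabilizer of a vertex lattice, and that the residue characteristic is odd. It requires no base change beyond the quadratic extension which defines the group.

We study how far the three assumptions can be removed without enlarging the base. It turns out that the level and the residue characteristic may be arbitrary. For the signature, the answer depends on the level. At the strongly non-special levels, which form the main case of \cite{HLS}, no higher signature is possible. At many other levels, including the Iwahori level, every signature is possible.

\subsection{Canonical local model}
Let $F/F_0$ be a separable ramified quadratic extension of non-archimedean local fields of residue characteristic $p$. We allow $p=2$. Let $V$ be a split hermitian space of dimension $n\geq3$, and put $m=\lfloor n/2\rfloor$. Let $(\Lambda_i)_{i\in\BZ}$ be the standard lattice chain, see \S\ref{sec:setup}. For $p\neq2$ and $0\leq k\leq m$, the lattice $\Lambda_{-k}$ is a vertex lattice of type $2k$ with dual $\Lambda_k$.

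A nonempty subset $I\subseteq\{0,\dots,m\}$ determines the subchain indexed by $\pm I+n\BZ$. Let $\CG_I$ be the smooth stabilizer group scheme of this subchain in $\mathrm{GU}(V)$. The neutral components $\CG_I^\circ$ give all parahoric group schemes up to conjugacy.

Fix a signature $(r,s)$ with $r+s=n$. Conjugation exchanges $r$ and $s$, so we assume $1\leq s\leq r$. The \emph{local model} $M^\loc_I(r,s)$ is the scheme-theoretic closure of $\Gr(s,V)$ in the product of the Grassmannians $\Gr(n,\Lambda_{\pm k}\otimes_{O_{F_0}}O_F)$ for $k\in I$, see \S\ref{sec:LM}. We work over $O_F$ even when $r=s$. For $p\neq2$ this is the local model of \cite{PR09,HLS}. For $p=2$ we take the closure as the definition; replacing it by its normalization affects none of our statements.

\subsection{Semi-stable resolutions}
An $O_F$-scheme is \emph{semi-stable} if it is flat and regular and its special fiber is a reduced divisor with strict normal crossings. A \emph{semi-stable resolution} of $M^\loc_I(r,s)$ is a proper $\CG_I^\circ$-equivariant morphism from a semi-stable scheme which is an isomorphism on generic fibers. Equivariance is what allows a resolution to be transported to Shimura varieties.

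As in \cite{HLS}, an index $k$ is \emph{strongly non-special} if $k\geq1$ and $n-2k\geq3$.

\begin{theorem}\label{thm:main}
Let $p$ be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M^\loc_I(r,s)$ has a projective semi-stable resolution in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s=1$;
\item $0\in I$;
\item $n$ is even and $I$ contains $m-1$ or $m$;
\item $n$ is odd and $I=\{m\}$.
\end{enumerate}
\item If $s\geq2$ and every $k\in I$ is strongly non-special, then $M^\loc_I(r,s)$ has no semi-stable resolution. This remains true over every finite extension of $F$ of odd ramification index.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Assume that $n$ is even or that $|I|=1$. Then $M^\loc_I(r,s)$ has a semi-stable resolution if and only if $s=1$ or some $k\in I$ is not strongly non-special.
\end{corollary}

\subsection{Splitting model}
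In case (a) the resolution is explicit. Let $M_I^+$ be the closure of $\BP(V)$ in
\[
M^\loc_I(n-1,1)\times\prod_{k\in I}\BP(\Lambda_k),
\]
where $\BP$ parametrizes lines. In the language of \cite{HLS}, we add the Kr\"amer line $\CF^0_k\subset\CF_k$ for $k\in I$, but not for $-k$. The splitting model $M^\spl_{[k]}$ of \cite{HLS} is the closure of $\BP(V)$ in $M^+_{\{k\}}\times\BP(\Lambda_{-k})$.

\begin{theorem}\label{thm:split}
For all $p$, $I$ and $k$, the schemes $M_I^+$ and $M^\spl_{[k]}$ are semi-stable.
\end{theorem}

\subsection{Comments}
For $p\neq2$, $s=1$ and $|I|=1$, semi-stable resolutions are due to Pappas \cite{Pa00}, Kr\"amer \cite{Kr}, Richarz \cite{Ri}, Zachos and Zhao \cite{ZZ2}, and He, Luo and Shi \cite{HLS}. Adding a line on only one of two dual lattices is an idea of \cite{Ri,ZZ2}. In higher signature, Zachos \cite{Za} treats $I=\{0\}$ with $s=2$, and Zachos and Zhao \cite{ZZ1} treat the $\pi$-modular level with $s\leq3$. At these two levels the splitting models are flat and normal in every signature, but in general not semi-stable \cite{BH,BZZ}. For $p=2$, Yang \cite{Ya} studies local models at special level in odd dimension.

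Yang, Zachos and Zhao \cite{YZZ1,YZZ2} construct regular and potentially semi-stable resolutions for other classical groups, at maximal parahoric level and odd $p$. The cases where a local model is itself semi-stable are classified, under tameness assumptions, in \cite{HPR}. For $r\neq s$, Theorem \ref{thm:main}(i) gives cases of Pappas's conjecture \cite[Conj.~1.1]{YZZ2}, with reduced special fiber.

To prove (b) and (c), we put the local model in a family with a $\Gm$-action and remove the Bia\l ynicki-Birula strata one at a time. The trace of the uniformizer enters as a parameter of negative weight, which is what makes the argument work for $p=2$. All finite stabilizers lie in $\mu_2$, and a parity condition keeps the special fiber reduced.

Several tools come from elsewhere. The family is in the spirit of Pappas--Zhu \cite{PZ}. The use of a quadratic form when $p=2$ follows \cite{BT87,Ya}. The spaces in \S\ref{sec:deform} are cobordant blow-ups in the sense of W\l odarczyk \cite{Wl}, and are close to Drinfeld's interpolation \cite{DG}. The blow-up of rank conditions in \S\ref{sec:skew} is the classical method of complete forms, applied to local models by Faltings and Pappas, see \cite[\S8]{PRS}.

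Theorem \ref{thm:main} leaves one family undecided: $n$ odd, $s\geq2$, $0\notin I$ and $\{m\}\subsetneq I$. We also note that the proof of (ii) uses both equivariance and strictness of the normal crossings.

\subsection{The structure of the paper}
Section \ref{sec:moduli} constructs the family of local models. Section \ref{sec:splitting} proves Theorem \ref{thm:split} and case (d). Section \ref{sec:resolution} proves cases (b) and (c), and Section \ref{sec:obstruction} proves part (ii). Section \ref{sec:RZ} gives the consequences for Rapoport--Zink spaces and Shimura varieties.

\subsection{Notations}
We fix a uniformizer $\pi$ of $F$ and put $\BF=\overline{\BF}_p$. Terms involving $e_0$ or $x_0$ are omitted when $n$ is even. Stabilizers and fixed loci are scheme-theoretic.

\section{Moduli problems}\label{sec:moduli}

\subsection{Basic setup}\label{sec:setup}
Put
\[
R_0=\BZ_{(p)}[c,z],\qquad A=R_0[u]/(u^2-czu+z),\qquad \bar u=cz-u .
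\]
Then $u\bar u=z$, and $\bar u/u=c\bar u-1$ is a unit. The specialization $z\mapsto\pi\bar\pi$, $c\mapsto(\pi+\bar\pi)/\pi\bar\pi$ maps $R_0$ to $O_{F_0}$ and turns $(A,u)$ into $(O_F,\pi)$. Define $\lambda(a_0+a_1u)=a_1$. We have $\lambda(u^jA)=z^{\lfloor j/2\rfloor}R_0$.

Let $\BV$ be the free $A[1/z]$-module on $e_0,e_{\pm1},\dots,e_{\pm m}$, with the forms
\begin{equation}\label{eq:forms}
h(x,y)=\sum_{j=1}^m(x_j\bar y_{-j}-x_{-j}\bar y_j)+(u-\bar u)x_0\bar y_0,\qquad
q(x)=\sum_{j=1}^m\lambda(x_j\bar x_{-j})+x_0\bar x_0 .
\end{equation}
Then $h(x,x)=(u-\bar u)q(x)$, and the polar form of $q$ is $b=\lambda\circ h$. The split hermitian space $V$ is the specialization of $(\BV,h/(u-\bar u))$. For $0\leq k\leq m$ we define lattices by their bases:
\begin{equation}\label{eq:bases}
\begin{aligned}
\Lambda_k:&\quad e_0;\quad e_j,\ e_{-j}\ \ (1\leq j\leq k);\quad e_j,\ ue_{-j}\ \ (k<j\leq m),\\
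\Lambda_{-k}:&\quad e_0;\quad ue_j,\ ue_{-j}\ \ (1\leq j\leq k);\quad e_j,\ ue_{-j}\ \ (k<j\leq m).
\end{aligned}
\end{equation}
We extend this by $\Lambda_{i-n}=u\Lambda_i$.

It is convenient to index chains by real numbers. A basis $(f_j)$ of $\BV$ and real numbers $(d_j)$ define a \emph{chain} $L$ by $L^a=\bigoplus_j u^{\lceil a-d_j\rceil}Af_j$. Given $I$, choose
\[
-\tfrac12\leq d_1\leq\dots\leq d_m\leq0
\]
so that, numbering these inequalities from $0$ to $m$, the $k$-th one is strict exactly when $k\in I$. Put $d_{-j}=-1-d_j$ for $j>0$, and $d_0=0$. The basis $(e_j)$ then defines a chain $\Lambda=(\Lambda^a)$ whose members are the $\Lambda_i$ with $i\in\pm I+n\BZ$. On $V$ these chains correspond to maximinorant norms, and up to conjugacy they represent all facets of the building \cite[\S2]{BT87}.

\subsection{The group scheme}
Let $L$ be a chain. A sesquilinear form $\beta$ is \emph{bounded} if $\beta(f_i,f_j)\in u^{\lceil d_i+d_j+1\rceil}A$. It is \emph{perfect} if, in addition, the $(i,j)$-entry of its inverse Gram matrix lies in $u^{\lceil-d_i-d_j-1\rceil}A$. Let $\fkQ(L)$ be the module of quadratic forms $\lambda(\beta(x,x))$ with $\beta$ bounded. Its elements are the forms
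\[
q'(x)=\sum_j\alpha_jx_j\bar x_j+\sum_{i<j}\lambda(\alpha_{ij}x_i\bar x_j),
\qquad \alpha_j\in z^{\lceil d_j\rceil}R_0,\quad \alpha_{ij}\in u^{\lceil d_i+d_j+1\rceil}A .
\]
A form of this shape with arbitrary coefficients, and with polar form $b'$, lies in $\fkQ(L)$ if and only if
\begin{equation}\label{eq:bounded}
q'(L^a)\subseteq z^{\lceil a\rceil}R_0,\qquad b'(L^a,L^{a'})\subseteq z^{\lceil(a+a')/2\rceil}R_0\qquad\text{for all }a,a'.
\end{equation}
To see this, evaluate on $f_j$, $(f_i,f_j)$ and $(uf_i,f_j)$. These notions, and the next lemma, apply after any base change of $R_0$ in which $z$ remains a non-zero-divisor.

\begin{lemma}\label{lem:onto}
Assume that $q\in\fkQ(L)$ and that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h$ is perfect;
\item $h$ is perfect on the span of the $f_j$ with $j\neq0$, the vector $f_0$ is orthogonal to this span, $d_0=0$, and $q(f_0)=1$.
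\end{enumerate}
Then the map $\End(L)\oplus R_0\to\fkQ(L)$ sending $(\varphi,\alpha)$ to $b(\varphi x,x)-\alpha q(x)$ is surjective.
\end{lemma}
\begin{proof}
In case (i), every bounded form is $h(\varphi x,y)$ with $\varphi\in\End(L)$. In case (ii), subtract a multiple of $q$ to arrange $\alpha_0=0$. The form is then represented by a bounded $\beta$ with $\beta(\,\cdot\,,f_0)=0$. Such a $\beta$ equals $h(\varphi x,y)$ for some $\varphi\in\End(L)$ with values in the span of the $f_j$, $j\neq0$.
\end{proof}

Let $\CG$ be the group scheme over $R_0$ of pairs $(g,\kappa)\in\End(\Lambda)^\times\times\Gm$ with $q\circ g=\kappa q$ in $\fkQ(\Lambda)$. By Lemma \ref{lem:onto}, the orbit map of $q$ is smooth, hence so is $\CG$. Its specialization to $O_{F_0}$ has generic fiber $\mathrm{GU}(V)$, and its $O_{\breve F_0}$-points form the stabilizer of the chain. This specialization is therefore $\CG_I$.

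\subsection{Canonical local model}\label{sec:LM}
Put
\[
S=\Spec\BZ_{(p)}[c,\varpi,(c\varpi-1)^{-1}],\qquad \bar\varpi=\varpi/(c\varpi-1),\qquad z=\varpi\bar\varpi,\qquad\delta=\varpi-\bar\varpi .
\]
Over $S$ we have $u^2-czu+z=(u-\varpi)(u-\bar\varpi)$. Where $\delta$ is invertible, $\BV$ is the sum of the eigenspaces $V^+$ and $V^-$ on which $u=\varpi$ and $u=\bar\varpi$. They are $q$-isotropic and dual under $b$. A subbundle $W\subset V^+$ of rank $s$ defines the isotropic subbundle $\CF(W)=W\oplus W^\perp$, with $W^\perp\subset V^-$.

We will need this in coordinates. Let $(f_j)$ be a basis of a lattice, and let $N$ be its $\CO_S$-span, so that the lattice becomes $N\oplus uN$. Let $H$ be the bilinear form on $N$ with matrix $h(f_i,f_j)|_{u=\varpi}$. Where $\delta$ is invertible, identify $N=\BV/(u-\varpi)=V^+$. Then
\begin{equation}\label{eq:FW}
\begin{aligned}
\CF(W)&=(u-\bar\varpi)W\oplus(u-\varpi)\{y\in N\mid H(W,y)=0\}\\
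&=\{x+(u-\varpi)y\mid x\in W,\ y\in N,\ H(w,x)=\delta H(w,y)\text{ for all }w\in W\}.
\end{aligned}
\end{equation}

Let $X$ be the closure of this family of Grassmannians in the product of the $\Gr(n,\Lambda_{\pm k}\otimes_{R_0}\CO_S)$ for $k\in I$. It is integral, projective over $S$, and $\CG$-stable. Setting $\varpi=\pi$ defines an $O_F$-point of $S$, and $M_I^\loc(r,s)$ is the closure of the generic fiber in $X\times_S\Spec O_F$.

On $X$ we have subbundles $\CF^a\subset\Lambda^a\otimes\CO_X$, compatible with the inclusions of lattices and with the isomorphisms $u:\Lambda^a\to\Lambda^{a+1}$. By density, $z^{-\lceil a\rceil}q$ vanishes on $\CF^a$, and $z^{-\lceil(a+a')/2\rceil}b$ vanishes on $\CF^a\times\CF^{a'}$.

Consider an $\BF$-point of $X$ with $\varpi=0$. Extend scalars from $R_0$ to $\BF[[z]]$, so that $A$ becomes $\BF[[u]]$ and $\CF^a\subset\Lambda^a/z\Lambda^a$. Define $L^a$ so that $uL^a$ is the preimage of $\CF^a$ in $\Lambda^a$. Then $L$ is a chain, each $L^a$ has the same determinant as $\Lambda^a$, and $q\in\fkQ(L)$ by \eqref{eq:bounded}. We call $L$ the \emph{chain of the point}.

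\subsection{Basic properties}\label{sec:flow}
In this subsection assume that $0\in I$, or that $n$ is even and $m\in I$. Put $\Lambda_*=\Lambda_0$, resp.\ $\Lambda_*=\Lambda_m$. Give the basis \eqref{eq:bases} of $\Lambda_*$ degree $0$, and put $\deg u=\deg\varpi=1$ and $\deg c=-1$. The lattices are graded and $q$ is homogeneous. Hence $\Gm$ acts compatibly on $S$, $\CG$ and $X$. The functions $\varpi$ and $c$ have weights $1$ and $-1$. The coordinate dual to a vector of degree $j$ has weight $-j$.

\begin{proposition}\label{prop:flow}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ring $\CO(\CG_S)$ is generated by $\varpi$ and elements of weight $\leq0$.
\item The stabilizer in $\Gm$ of a geometric point of $X$ is trivial, $\mu_2$, or $\Gm$.
\item If $\xi\in X(\BF)$ is fixed by $\Gm$, then the image of $\Lie\CG\to T_\xi(X/S)$ contains all tangent vectors of positive degree.
\end{enumerate}
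\end{proposition}
\begin{proof}
(i) The module $\End(\Lambda)\subseteq\End(\Lambda_*)$ has a homogeneous basis in degrees $\geq0$. So the coordinates of $g^{\pm1}$ and $\kappa^{\pm1}$ have weight $\leq0$.

(ii) The stabilizer is trivial unless $c=\varpi=0$. By periodicity we need only consider lattices with $u\Lambda_*\subset\Lambda_i\subseteq\Lambda_*$. For these, $\Lambda_i/z\Lambda_i$ lives in degrees $0,1,2$. Thus a subspace stable under $\mu_l$ with $l\geq3$ is graded.

(iii) We have $c=\varpi=0$ at $\xi$. Let $L$ be the chain of $\xi$, given by a basis $(f_j)$ and numbers $(d'_j)$. We first check that Lemma \ref{lem:onto} applies to $L$.

Put $\vol(L)=\sum d_j'-\ord_u\det(f_j)$. This depends only on the determinants of the $L^a$, so $\vol(L)=\vol(\Lambda)$. For a nondegenerate bounded $h$ we have
\[
2\vol(L)+n\leq\ord_u\det h(e_i,e_j),
\]
and by Cramer's rule equality holds exactly when $h$ is perfect. If $n$ is even or $p\neq2$, then $h$ is perfect on $\Lambda$, hence on $L$. If $n$ is odd and $p=2$, then $e_0$ spans the radical of $h$, and we may choose the basis with $f_0=e_0$. Since $q(e_0)=1$, we have $d'_0\leq0$. The inequality above shows that on the quotient by $e_0$, the volume of $L$ is at most that of $\Lambda$. As the total volumes agree, both inequalities are equalities, and we are in case (ii) of the lemma.

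A tangent vector gives a flat deformation of the lattices $L^a$ over $\BF[\varepsilon]$. By lifting the basis $(f_j)$, we write it as $(1+\varepsilon\varphi)L$, where $\varphi$ is an endomorphism over $\BF((u))$, unique modulo $\End(L)$. The deformation still satisfies \eqref{eq:bounded}, so $b(\varphi x,x)$ lies in $\fkQ(L)$. By Lemma \ref{lem:onto} we may change $\varphi$ modulo $\End(L)$ so that $b(\varphi x,x)=\alpha q(x)$ with $\alpha\in\BF[[z]]$.

Suppose that the tangent vector has degree $j>0$. Since $L$ is graded, we may replace $\varphi$ and $\alpha$ by their components of degree $j$. Then $\varphi\Lambda_*\subseteq u\Lambda_*$, so $\varphi\in\End(\Lambda)$. The reduction of $(\varphi,\alpha)$ modulo $z$ is the required element of $\Lie\CG$.
\end{proof}

\section{Regularity of the splitting model}\label{sec:splitting}

\subsection{The case of signature $(n-1,1)$}
We work over $O_F$, so $\delta=\pi-\bar\pi\in\pi O_F$. Let $w$ be a local generator of the tautological line on $\BP(\Lambda_k)$, with coordinates $x_j$ in the basis \eqref{eq:bases}. Write $x_\rsp=(x_j)_{1\leq|j|\leq k}$ and $x'=(x_j)_{|j|>k}$, and put
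\[
Q_k=x_0^2-\sum_{j>k}x_jx_{-j}.
\]

\begin{lemma}\label{lem:plucker}
For both lattices $\Lambda_{\pm k}$, the Pl\"ucker coordinates of $\CF(W)$ generate the ideal $(Q_k,x_\rsp,\pi)$, up to a common factor.
\end{lemma}
\begin{proof}
For both bases \eqref{eq:bases} we have $H(w,w)=\delta Q_k$. By \eqref{eq:FW}, the nonzero Pl\"ucker coordinates are, up to sign, $Q_k$ and the products of a coordinate of $w$ with some $H(w,f_j)$. For $\Lambda_k$ and $\Lambda_{-k}$ they generate
\[
(Q_k,\ \delta x_0,\ \pi x',\ x_\rsp)\qquad\text{and}\qquad(Q_k)+(\pi,x_\rsp)\cdot(\pi^{-1}\delta x_0,\ x',\ x_\rsp).
\]
Where $(x',x_\rsp)\neq0$, both ideals equal $(Q_k,x_\rsp,\pi)$. Elsewhere $Q_k$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Write $I=\{k_1<\dots<k_l\}$. For $i<l$, let block $i$ consist of the coordinates with index $-j$, where $k_i<j\leq k_{i+1}$. Let block $l$ consist of all other coordinates. In the cyclic sequence
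\[
\Lambda_{k_1}\longrightarrow\cdots\longrightarrow\Lambda_{k_l}\overset{\pi}{\longrightarrow}\Lambda_{k_1},
\]
the $i$-th map multiplies block $i$ by $\pi$ and is the identity on the other blocks.

Consider the scheme of compatible lines in these lattices, and the $\Gm^l$-torsor $C$ of generators $w_i$ of the lines. Write the image of $w_i$ as $t_iw_{i+1}$, and let $y_i$ be block $i$ of $w_i$. Then $t_1\cdots t_l=\pi$, and block $j$ of $w_i$ is $t_i\cdots t_{j-1}y_j$, the product being taken cyclically. Thus $C$ is the open subscheme of
\[
\Spec O_F[t_1,\dots,t_l]/(t_1\cdots t_l-\pi)\times\BA^n
\]
where $y\neq0$ and $(t_i,y_i)\neq0$ for all $i$. In particular $C$ is flat, so the scheme of compatible lines is the closure of $\BP(V)$ in $\prod\BP(\Lambda_{k_i})$.

Split $y_l=(y_\rsp,y'_1,\dots,y'_{l-1},y_\rmo)$. Here $y_\rsp$ has the indices $1\leq|j|\leq k_1$, the part $y_i'$ has the indices $k_i<j\leq k_{i+1}$, and $y_\rmo$ has the remaining ones. Define
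\[
R_l=Q_{k_l}(y_\rmo),\qquad R_i=t_iR_{i+1}-\langle y_i,y_i'\rangle,\qquad K_i=(t_l,\ y_\rsp,\ y_1',\dots,y_{i-1}',\ R_i).
\]
We have $Q_{k_i}(w_i)=t_i\cdots t_{l-1}R_i$. Since $(t_j,y_j)$ is the unit ideal, $\pi$ and the blocks $1,\dots,i-1$ of $w_i$ together generate $(t_i\cdots t_l)$. Hence the ideal of Lemma \ref{lem:plucker} for $k_i$ pulls back to $t_i\cdots t_{l-1}K_i$. The blow-up of $C$ in $K_1\cdots K_l$ is therefore a $\Gm^l$-torsor over $M_I^+$.

We have $K_1\subseteq\dots\subseteq K_l$. We claim that along $V(K_i)$ the functions $y_\rsp,y_1',\dots,y'_{i-1},R_i$ have independent differentials in the variables $y$. The function
\[
R_i=t_i\cdots t_{l-1}Q_{k_l}(y_\rmo)-\sum_{j=i}^{l-1}t_i\cdots t_{j-1}\langle y_j,y_j'\rangle
\]
does not involve the other listed functions, so it suffices to show $dR_i\neq0$. Suppose $dR_i=0$ at a point of $V(K_i)$. For $j=i,\dots,l-1$ in turn, we find $y_j=y_j'=0$, and hence $t_j\neq0$. Since $t_l=0$, it follows that $y_\rmo\neq0$. Then $y_\rmo$ is a singular point of the projective quadric $Q_{k_l}=0$. This quadric is smooth in every characteristic, which proves the claim.

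Thus near each point there are relative \'etale coordinates $f_1,f_2,\dots$ such that each $K_i$ is the unit ideal or has the form $(t_l,f_1,\dots,f_{n_i})$. Blow up the largest proper ideal among the $K_i$. On the chart of $t_l$, the scheme is semi-stable and all $K_i$ become principal. On the chart of $f_j$, the equation becomes $t_1\cdots t_{l-1}f_j(t_l/f_j)=\pi$, and the ideals $f_j^{-1}K_i$ are of the same kind with respect to $t_l/f_j$. By induction, $M_I^+$ is semi-stable.

For $I=\{k\}$, adding the factor $\BP(\Lambda_{-k})$ amounts to also blowing up $K_0=(\pi,y_\rsp)\subseteq K_1$. The same induction applies to $K_0K_1$.
\end{proof}

\subsection{A toric lemma}
Let $B$ be a scheme or an algebraic stack with a function $f$. Let $Y\to B$ be of finite type, with effective Cartier divisors $E_j$ on $Y$ whose sum is $\operatorname{div}f$. We call $Y\to B$ \emph{$f$-monomial}, with \emph{boundary} $(E_j)$, if it is smooth where $f\neq0$ and if near each other point the morphism
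\[
Y\longrightarrow B[x_j]/(\textstyle\prod x_j-f)
\]
is smooth. Here the $x_j$ are local equations, with product $f$, of the divisors through the point.

Multiplying the $x_j$ by units with product $1$ is an \'etale change of coordinates at the point. So the condition does not depend on the equations, and it can be checked on a smooth cover of $Y$. In the same way we define \emph{$(f,f')$-monomial} morphisms, using two families of divisors and the charts $B[x_i,x_j']/(\prod x_i-f,\prod x_j'-f')$.

\begin{lemma}\label{lem:toric}
Let $Y$ be $(f,f')$-monomial over $O_F$, with $f,f'\neq0$. Then $Y$ has a semi-stable normalized blow-up, with center in the special fiber, which is equivariant for every smooth group scheme preserving each boundary divisor.
\end{lemma}
\begin{proof}
Order both families of divisors. Let $\mu,\mu'$ run through the initial products $x_1\cdots x_i$ and $x_1'\cdots x'_j$, including $1$. Blow up all ideals $(\mu,\pi^e\mu')$ with $0\leq e\leq\ord_\pi(ff')$, and normalize.

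The charts are toric schemes over $O_F$. In the lattice coordinates given by the valuations of the initial products, their polytopes are
\[
\{0\leq v_1\leq v_2\leq\dots\leq\ord_\pi f\}\times\{0\leq v'_1\leq v_2'\leq\dots\leq\ord_\pi f'\}.
\]
The blow-up cuts them along all hyperplanes on which a coordinate, or a difference of two coordinates, is an integer. This is the decomposition into alcoves of type $A$, which are unimodular simplices. So the result is semi-stable.
\end{proof}

\subsection{Complete alternating forms}\label{sec:skew}
Let $\alpha\neq\alpha'$ be elements of $O_F$, and put $\delta=\alpha-\alpha'$. Let $A'=O_F[u]/((u-\alpha)(u-\alpha'))$ and $M=\bigoplus_jA'e_j$, with the forms \eqref{eq:forms}. Define $N=M/(u-\alpha)M$ and $\CF(W)$ as in \S\ref{sec:LM}, with $(\alpha,\alpha')$ in place of $(\varpi,\bar\varpi)$.

\begin{proposition}\label{prop:skew}
There is a blow-up $Y_1\to\Gr(s,N)$, with center in the special fiber, such that $Y_1$ is $\delta$-monomial over $O_F$ and $\CF(W)$ extends to a subbundle of $M\otimes\CO_{Y_1}$. Every smooth group scheme acting on $M$ by unitary similitudes acts on $Y_1$ and preserves each boundary divisor.
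\end{proposition}
\begin{proof}
Let $\psi=\sum_{j>0}(x_jy_{-j}-x_{-j}y_j)$ on $N$, and let $\Omega$ be its restriction to the tautological bundle $W$. We blow up the ideals
\[
\fkp_j=\sum_{i=0}^j\delta^{j-i}\Pf_{2i}(\Omega),\qquad1\leq j\leq s/2,
\]
where $\Pf_{2i}$ is the ideal of Pfaffians of size $2i$. They depend only on $\Omega$ modulo $\delta$. Similitudes preserve $\psi$ modulo $\delta$ up to a unit, so they preserve the $\fkp_j$.

At every point the map $N\to W^\vee$ induced by $\psi$ has corank at most one. Hence $\Omega$ defines a smooth morphism from the frame bundle of $W$ to the space of alternating matrices, and we may treat the entries of $\Omega$ as coordinates.

First blow up $\fkp_1=(\Omega_{ij},\delta)$. On the chart of $\delta$, the form $\Omega$ is divisible by $\delta$ and $\fkp_j=(\delta^j)$. On the chart of $x_1=\Omega_{12}$, write $\delta=x_1\delta_1$. After a change of basis, $\Omega=x_1(J\oplus\Omega_1)$, where $J$ is the standard alternating form of rank two and the entries of the Schur complement $\Omega_1$ are free coordinates. Moreover
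\[
\fkp_j(\Omega,\delta)=x_1^j\,\fkp_{j-1}(\Omega_1,\delta_1).
\]
By induction, $Y_1$ is $\delta$-monomial. Its boundary divisors are determined by $\fkp_j\fkp_{j-1}^{-1}=(x_1\cdots x_j)$ and by $\delta$, so they are invariant. Locally on $Y_1$ we have $\Omega=\bigoplus_i\omega_iJ\oplus\delta\Omega'$ with $\omega_i\mid\delta$. Thus $\Omega(W)+\delta W^\vee$ is locally free.

If $n$ is even, then $H=\psi$, and this module is the image of the map
\[
W\oplus N\longrightarrow W^\vee,\qquad(x,y)\longmapsto\psi(\,\cdot\,,x-\delta y).
\]
The kernel is therefore a subbundle. It extends $\CF(W)$ by \eqref{eq:FW}.

If $n$ is odd, let $M'$ be the analogous module of rank $n+1$, and embed $M$ in it by $e_0\mapsto ue_{m+1}+e_{-m-1}$. Put $e'=\bar ue_{m+1}+e_{-m-1}$. Then $q(e')=-1$, and $M$ is the kernel of the surjection $h(\,\cdot\,,e'):M'\to A'$. The alternating form for $M'$ restricts to $\psi$. So the previous paragraph gives a Lagrangian subbundle $\CF'\subset M'\otimes\CO_{Y_1}$ attached to $W$.

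By flatness, $h(\,\cdot\,,e')$ maps $\CF'$ into the line bundle $(u-\alpha)A'\otimes\CO_{Y_1}$. If this map vanished at a point, we would have $e'\in\CF'^\perp=\CF'$ there, contrary to $q(e')=-1$. So it is surjective. Its kernel is a subbundle extending $\CF(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)(d)}]
Apply Proposition \ref{prop:skew} with $(\alpha,\alpha')=(\pi,\bar\pi)$, and then Lemma \ref{lem:toric}. We get an equivariant semi-stable scheme $Y$ on which the subbundle $\CF_m$ is defined. Let $Y'$ be the closure of the generic fiber in $Y\times M^\loc_{\{m\}}(r,s)$.

Let $L$ be the chain of an $\BF$-point of $Y'$. Here $\Lambda^{-1/2}=\Lambda_m$ and $\Lambda^0=\Lambda_{-m}$. By boundedness, the line $L^0/uL^{-1/2}$ lies in the radical of $h$ on $L^{-1/2}/uL^{-1/2}$. The subspace $\CF'$ defines a lattice $L'$ in the same way as $\CF_m$ defines $L^{-1/2}$. The lattice $L'$ is unimodular and contains $L^{-1/2}$ as a direct summand of corank one. Hence the radical is a line, and $\CF_m$ determines $\CF_{-m}$. The proper birational morphism $Y'\to Y$ is therefore finite. Since $Y$ is normal, it is an isomorphism.
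\end{proof}

\section{Resolution of singularities}\label{sec:resolution}
We keep the assumptions of \S\ref{sec:flow}, and write $\CG$ for $\CG_S$.

\subsection{Removing one stratum}\label{sec:deform}
Embed $X$ in a projective space over $S$ by the Pl\"ucker and Segre embeddings, with homogeneous coordinates $T_\alpha$ of weights $w_\alpha$. For $w\in\BZ$ put
\[
X^{w}=\{\varpi\neq0\}\cup\bigcup_{w_\alpha\geq w}\{T_\alpha\neq0\}.
\]
Then $X^w=X$ for small $w$, and $X^w=\{\varpi\neq0\}$ for large $w$.

Fix $w$, and let $Z=X^w\setminus X^{w+1}$. It is covered by the $\Gm$-stable affine charts $U=\Spec R=\{T_\alpha\neq0\}$ with $w_\alpha=w$. In such a chart, $Z$ is the zero set of the functions of positive weight. Let $\CI_j\subseteq R$ be the ideal generated by the elements of weight $\geq j$. It is generated by the monomials of weight $\geq j$ in $\varpi$ and the $T_\beta/T_\alpha$ with $w_\beta>w$. These ideals are trivial off $Z$ and glue to ideals on $X^w$.

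The action of $\CG$ has the form $T_\beta\mapsto\sum_\gamma g_{\beta\gamma}T_\gamma$, where $g_{\beta\gamma}$ has weight $w_\beta-w_\gamma$. If this weight is positive, then $g_{\beta\gamma}$ is divisible by $\varpi^{w_\beta-w_\gamma}$, by Proposition \ref{prop:flow}(i). It follows that $X^w$ and the $\CI_j$ are $\CG$-stable.

Define
\[
\beta:\widehat D=\Spec_{X^w}\bigoplus_{j\in\BZ}\CI_jt^{-j}\longrightarrow X^w .
\]
The locus $t\neq0$ is $X^w\times\Gm$. On it we have the morphism $\rho(\xi,t)=t^{-1}\xi$. It extends to $\rho:\widehat D\to X$, since $\rho^*f=t^{-j}f$ for $f\in R$ of weight $j$. Over $U$, the ring $R^\sharp$ of $\widehat D$ is generated by $\beta^*R$, $t$ and $\rho^*R$. So we may write points of $\widehat D$ as triples $(\xi,t,\eta)$, where $\xi$ and $\eta$ are the images under $\beta$ and $\rho$. The group $\Gm^2$ acts by
\begin{equation}\label{eq:action}
(\tau,\tau')\cdot(\xi,t,\eta)=(\tau\xi,\ \tau\tau'^{-1}t,\ \tau'\eta).
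\end{equation}
We denote its second factor by $\Gm'$.

Put $D=\rho^{-1}(X^{w+1})$. This is the complement of the zero locus of $\bigoplus_{j>0}\CI_jt^{-j}$. Hence $D/\Gm'=\Proj\bigoplus_{j\geq0}\CI_j$ is projective over $X^w$. At a point of $D$ with $t=0$, some function of positive weight is nonzero at $\eta$, so $\eta$ is not fixed by $\Gm$. By Proposition \ref{prop:flow}(ii), all stabilizers of $\Gm'$ on $D$ lie in $\mu_2$.

Let $S^\sharp=S[t,\varpi']/(t\varpi'-\varpi)$. Let $\beta:S^\sharp\to S$ be the projection, and let $\rho:S^\sharp\to S$ send a point to $(tc,\varpi')$. Then $\widehat D$ maps to $S^\sharp$, compatibly with $\beta$ and $\rho$. For a scheme or stack $\mathcal Y$ over $S$, write $\mathcal Y^\sharp=\mathcal Y\times_{S,\rho}S^\sharp$.

By Proposition \ref{prop:flow}(i), the map $g\mapsto t^{-1}\cdot g$ extends to a homomorphism $\beta^*\CG\to\rho^*\CG$ over $S^\sharp$. The group $\beta^*\CG$ acts on $D$ and commutes with $\Gm'$. The morphism $\rho$ is equivariant along this homomorphism.

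\begin{lemma}\label{lem:smooth}
The morphism $\widehat D\to[X/\CG]^\sharp$ induced by $\rho$ is smooth.
\end{lemma}
\begin{proof}
We must show that
\[
\Phi:\CG\times_{S,\rho}\widehat D\longrightarrow X^\sharp,\qquad(g,d)\longmapsto g\rho(d),
\]
is smooth along $g=1$. The locus in $\widehat D$ where this fails is closed and $\Gm^2$-stable. It lies in $\{t=0\}$, because $\widehat D\to X^\sharp$ is an open immersion where $t\neq0$.

On $\{t=0\}$, the map $\beta^*$ kills the functions of positive weight, and $\rho^*$ kills those of negative weight. Letting $\tau\to\infty$ and $\tau'\to0$ therefore contracts $\{t=0\}$ to the set of points $(\xi,0,\xi)$ with $\xi\in Z^{\Gm}$. This set is proper over $\BZ_{(p)}$. So it suffices to consider such a point with $\xi$ closed and of characteristic $p$.

Choose a chart $U=\Spec R$ containing $\xi$. Choose $y_1,\dots,y_l\in R$, of weights $-b_i<0$, whose differentials form a basis of the negative weight part of the cotangent space of $X/S$ at $\xi$. By graded Nakayama, after inverting a function of weight zero, $R$ is generated by $c$, the $y_i$, and elements of weight $\geq0$. Put
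\[
R'=R[t,\tilde c,\tilde y_1,\dots,\tilde y_l]/(c-t\tilde c,\ y_i-t^{b_i}\tilde y_i).
\]
Define $R'\to R^\sharp$ by $\rho^*$ on $R$, and by $\tilde c\mapsto\beta^*c$ and $\tilde y_i\mapsto\beta^*y_i$. This map is an isomorphism after inverting $t$. It is surjective, since $\beta^*f=t^j\rho^*f$ for $f$ of weight $j\geq0$.

Now consider
\[
\CG\times_SU\longrightarrow X\times\BA^l,\qquad(g,\eta)\longmapsto(g\eta,\ y(\eta)).
\]
It is a morphism of smooth $X$-schemes. On the fiber over $\xi$ it is $g\mapsto y(g^{-1}\xi)$, which is submersive at $1$ by Proposition \ref{prop:flow}(iii). So it is smooth at $(1,\xi)$. By base change,
\[
\CG\times_S\Spec R'\longrightarrow X^\sharp\times\BA^l
\]
is smooth at our point.

Locally $X^\sharp$ has ring $\CO_X[t,\tilde c]/(c-t\tilde c)$. Since $c$ is a non-zero-divisor on $X$, the element $t$ is a non-zero-divisor on $X^\sharp$. It is then one on $\Spec R'$ near our point. Hence $R'\to R^\sharp$ is an isomorphism there, and $\Phi$ is smooth.
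\end{proof}

\subsection{Removing the stabilizers}
At a point fixed by $\mu_2$, we call an invariant Cartier divisor $E$ \emph{odd} if $\mu_2$ acts nontrivially on the fiber of $\CO(E)$.

\begin{lemma}\label{lem:mu2}
Let $B$ be a noetherian scheme with a non-zero-divisor $\varpi$. Let $P\to B$ be quasi-projective and $\varpi$-monomial. Let $\mu_2$ act on $P$ over $B$, preserving each boundary divisor, so that at every fixed point exactly two boundary divisors are odd. Let $\widetilde P$ be the blow-up of $P^{\mu_2}$, with exceptional divisor $E$.

Then $\widetilde P^{\mu_2}=E$, and $\widetilde P/\mu_2\to B$ is $\varpi$-monomial. Its boundary divisors pull back to $2E$ and to the strict transforms of the boundary divisors of $P$.
\end{lemma}
\begin{proof}
Near a fixed point, choose homogeneous equations $x_j$ of the boundary divisors, with $x_1,x_2$ odd. Complete them by odd coordinates $y_i$ and even coordinates $y'_i$ to an equivariant \'etale morphism
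\[
P\longrightarrow B[x,y,y']/(\textstyle\prod x_j-\varpi).
\]
It induces an isomorphism of $\BZ/2$-graded strict henselizations at the point, so we may compute on the target.

The fixed locus is cut out by the regular sequence $x_1,x_2,y$. On the chart of $x_1$, the quotient has coordinates $x_1^2$, $x_2/x_1$, $y_i/x_1$ together with the even ones, and
\[
\varpi=x_1^2\cdot(x_2/x_1)\cdot x_3\cdots .
\]
The chart of $x_2$ is similar. On the chart of $y_1$, the new coordinates are $y_1^2$, $x_1/y_1$, $x_2/y_1$, $y_i/y_1$, and
\[
\varpi=y_1^2\cdot(x_1/y_1)\cdot(x_2/y_1)\cdot x_3\cdots .
\]
This proves the lemma along $E$. Off $E$ the quotient map is a $\mu_2$-torsor. The boundary divisors descend along it, and so does smoothness, because the map is faithfully flat.
\end{proof}

Let $X_1$ and $\CG_1$ be the restrictions of $X$ and $\CG$ to $S_1=\{\varpi=1\}$. Map $S$ to $S_1$ by $(c,\varpi)\mapsto(c\varpi,1)$, and put
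\[
\CB=[X_1/\CG_1]\times_{S_1}S .
\]
By Proposition \ref{prop:flow}(i), the map $g\mapsto\varpi^{-1}\cdot g$ extends to a homomorphism $\CG\to\CG_1\times_{S_1}S$.

\begin{proposition}\label{prop:induction}
For every $w$ there is a projective morphism $Y\to X^w$, an isomorphism over $\varpi\neq0$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The actions of $\CG$ and $\Gm$ lift to $Y$ and to a relatively ample line bundle.
\item The map $\xi\mapsto\varpi(\xi)^{-1}\xi$ extends to $Y\to X_1$. The resulting morphism $Y\to\CB$ is $\varpi$-monomial, and both groups preserve each boundary divisor.
\item At every point of $Y$ fixed by $\mu_2\subset\Gm$, exactly one boundary divisor is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
For large $w$ take $Y=X^w\simeq X_1\times\Gm$. We use descending induction. Let $Y'\to X^{w+1}$ be given, with boundary $(E_j)$, and put
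\[
P=D\times_{\rho,X^{w+1}}Y'.
\]
Its points are triples $(\xi,t,\eta)$ with $\eta\in Y'$. The group $\CG$ acts on $P$, and $\Gm^2$ acts by \eqref{eq:action}.

By Lemma \ref{lem:smooth}, the morphism $P\to[Y'/\CG]^\sharp$ is smooth. By (ii), the morphism $[Y'/\CG]^\sharp\to\CB^\sharp$ is $\varpi'$-monomial. The two maps $S^\sharp\to S$ agree on $c\varpi$, so $\CB^\sharp=\CB[t,\varpi']/(t\varpi'-\varpi)$. Hence $P\to\CB$ is $\varpi$-monomial. Its boundary consists of $\{t=0\}$ and the pull-backs of the $E_j$.

The group $\Gm'$ acts on $P$ over $X_1\times_{S_1}S$, with stabilizers in its subgroup $\mu_2'$. By (iii), at a point fixed by $\mu_2'$ the odd divisors are $\{t=0\}$ and exactly one $E_j$. Let $\widetilde P$ be the blow-up of $P^{\mu_2'}$, with exceptional divisor $E$, and define
\[
Y=\widetilde P/\Gm'.
\]
This quotient exists and is projective over $D/\Gm'$. Indeed, $\widetilde P$ is the $\Proj$ of an equivariant graded algebra over $D$, and locally on $D/\Gm'$ there is a unit of nonzero weight, so the quotient is the $\Proj$ of the invariants. Property (i) follows, since $\CG$ and the first factor $\Gm$ commute with $\Gm'$. Over $\varpi\neq0$ we have $P=X\times\Gm'$, so $Y=X$ there.

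We apply Lemma \ref{lem:mu2} after base change to the smooth cover $B=X_1\times_{S_1}S$ of $\CB$. Here $\varpi$ is a non-zero-divisor on $B$, because $c$ is one on $X_1$. We find that $\widetilde P/\mu_2'\to\CB$ is $\varpi$-monomial. The stabilizers of $\Gm'$ on $\widetilde P$ are $\mu_2'$ along $E$ and trivial elsewhere. So $\widetilde P/\mu_2'\to Y$ is a torsor under $\Gm'/\mu_2'$. This proves (ii).

It remains to prove (iii). Take a geometric point of $Y$ fixed by $\mu_2$. Lift it to $\tilde x\in\widetilde P$, with image $(\xi,t,\eta)\in P$. Let $\Gamma\subset\mu_2\times\Gm'$ be the stabilizer of $\tilde x$. It surjects onto $\mu_2$, because $E$ and $\widetilde P\setminus E$ are torsors over their images in $Y$. It lies in $\mu_2\times\mu_2'$: if $t\neq0$ then $\tau=\tau'$ on $\Gamma$, and if $t=0$ then the stabilizer of $\eta$ lies in $\mu_2$.

Let $\chi\neq0$ and $\chi'$ be the two projections, viewed as characters of $\Gamma$ and written additively. On the line bundles of the boundary of $P$, the group $\Gamma$ acts by $\chi-\chi'$ for $\{t=0\}$, by $\chi'$ for one of the $E_j$, and trivially for the others.

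If $\tilde x\notin E$, then $\Gamma\simeq\mu_2$ and $\chi'\in\{0,\chi\}$. So exactly one of these characters is nontrivial.

Suppose $\tilde x\in E$. The ideal of $P^{\mu_2'}$ is generated by $t$ and by odd functions of $\eta$. So $\Gamma$ acts on the fiber of $\CO(E)$ by a character $\psi\in\{\chi-\chi',\chi'\}$. The characters of $2E$ and of the two relevant strict transforms are
\[
2\psi=0,\qquad\chi-\chi'-\psi,\qquad\chi'-\psi .
\]
For either value of $\psi$, one of the last two is $0$ and the other is $\chi$. This proves (iii).
\end{proof}

\subsection{Proof of the existence theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Cases (a) and (d) were proved in \S\ref{sec:splitting}. Suppose that $n$ is even and $m-1\in I$. The lattice $\Lambda_m$ corresponds to one of the two isotropic lines in the quadratic plane $\Lambda_{m+1}/\Lambda_{m-1}$. Hence $\CG_I^\circ=\CG^\circ_{I\cup\{m\}}$, and a resolution for $I\cup\{m\}$ is one for $I$. So we may make the assumptions of \S\ref{sec:flow}.

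Take $Y\to X$ from Proposition \ref{prop:induction}, and specialize along $\Spec O_F\to S$. On the resulting $O_F$-point of $S_1$, the roots of the equation of $u$ are $1$ and $\bar\pi/\pi$. There $u$ is a unit, so all lattices coincide. Proposition \ref{prop:skew} with $(\alpha,\alpha')=(1,\bar\pi/\pi)$ gives a $\CG_1$-equivariant projective morphism $Y_1\to X_{1,O_F}$. It is an isomorphism on generic fibers, and $Y_1$ is $(1-\bar\pi/\pi)$-monomial. For $p\neq2$, the scheme $Y_1$ is just a Grassmannian.

Put $Y^*=Y_{O_F}\times_{X_{1,O_F}}Y_1$. By base change, $Y^*\to[Y_1/\CG_1]$ is $\pi$-monomial. Hence $Y^*$ is $(\pi,1-\bar\pi/\pi)$-monomial over $O_F$. The group $\CG_I$ acts on $Y^*$ and preserves each boundary divisor. The scheme $Y^*$ is flat and projective with generic fiber $\Gr(s,V)$, so its morphism to $X_{O_F}$ factors through $M_I^\loc(r,s)$. Lemma \ref{lem:toric} completes the proof.
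\end{proof}

\section{The strongly non-special case}\label{sec:obstruction}

\subsection{The obstruction}
Theorem \ref{thm:main}(ii) follows from a more precise statement.

\begin{theorem}\label{thm:obstruction}
Assume that $s\geq2$ and that every $k\in I$ is strongly non-special. Let $F'/F$ be a finite extension of odd ramification index. Let $Y\to M_I^\loc(r,s)\otimes O_{F'}$ be proper, $\CG_I^\circ$-equivariant, and an isomorphism on generic fibers. Assume that $Y$ is flat and regular and that its reduced special fiber has strict normal crossings. Then some component of the special fiber has even multiplicity.
\end{theorem}

For the proof we replace $F'$ by the completion of its maximal unramified extension. We put $\delta=\pi-\bar\pi$ and $\epsilon=\bar\pi/\pi$, and we fix $k\in I$.

\subsection{A fixed locus}
Let $V_{\pm1}$ be the span of $e_{\pm1},e_{\pm m}$, and let $V_0$ be the span of the other basis vectors. Let $T\simeq\Gm\subset\CG_I^\circ$ act on $V_i$ with weight $i$. The subspaces $W=W_1\oplus W_0\oplus W_{-1}$ with $\dim W_{\pm1}=1$ form a connected component
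\[
\BP(V_1)\times\Gr(s-2,V_0)\times\BP(V_{-1})
\]
of $\Gr(s,V)^T$. Let $Y_T$ be its closure in $Y$.

Each component $Y_i$ of the special fiber of $Y$ is stable under the connected group $\CG_I^\circ$. At a closed point of $Y_T$, choose $T$-homogeneous regular parameters of the completed local ring of $Y$ which include equations of the $Y_i$. The fixed locus is cut out by the parameters of nonzero weight. It does not lie in the special fiber, so the equations of the $Y_i$ have weight zero. Hence $Y_T$ is regular, the $Y_i\cap Y_T$ are smooth divisors, and they occur in the special fiber with the multiplicities of the $Y_i$.

Define an isometry $\iota$ of $V$ by
\[
e_1\mapsto e_{-1},\qquad e_{-1}\mapsto-e_1,\qquad e_m\mapsto\pi e_{-m},\qquad e_{-m}\mapsto-\bar\pi^{-1}e_m .
\]
If $n$ is odd, let $\iota e_0=\epsilon e_0$. If $n$ is even, let $\iota e_{m-1}=\bar\pi e_{1-m}$ and $\iota e_{1-m}=-\pi^{-1}e_{m-1}$. Let $\iota$ fix the other basis vectors.

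By the assumption on $I$, the element $\iota$ stabilizes the lattice chain. It lies in the simply connected group $\mathrm{SU}(V)$, where stabilizers are parahoric \cite[5.2.9]{BT84}. So $\iota\in\CG_I^\circ(O_{F_0})$. In particular $\iota$ preserves each $Y_i$. It also preserves $Y_T$.

\subsection{Affine charts}
Let $W_1$ be spanned by $e_1+\xi e_m$, and $W_{-1}$ by $e_{-1}+\xi'\pi e_{-m}$. The weight one parts of $\Lambda_k$ and $\Lambda_{-k}$ have bases $(e_1,e_m)$ and $(ue_1,e_m)$. By \eqref{eq:FW}, the weight one part of $\CF(W)$ is the image of $u-\Xi$, resp.\ $u-\Xi'$, on the span of the basis, where
\[
\Xi=\pi-\frac{\delta}{1+\theta}\begin{pmatrix}1&\pi\xi'\\ \xi&\theta\end{pmatrix},\qquad
\Xi'=\pi-\frac{\delta}{\epsilon+\theta}\begin{pmatrix}\epsilon&\xi'\\ \bar\pi\xi&\theta\end{pmatrix},\qquad\theta=\pi\xi\xi'.
\]
Put
\[
\zeta=\frac{\epsilon+\theta}{1+\theta},\qquad y=-\frac{\delta\xi'}{\epsilon+\theta},\qquad y'=-\frac{\delta\xi}{1+\theta},\qquad a=\pi\zeta,\qquad a'=\bar\pi/\zeta .
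\]
Then $F'(\xi,\xi')=F'(\zeta,y')$, and
\begin{equation}\label{eq:chart}
\Xi=\begin{pmatrix}a&ay\\ y'&\pi+\bar\pi-a\end{pmatrix},\qquad
\Xi'=\begin{pmatrix}\pi+\bar\pi-a'&y\\ a'y'&a'\end{pmatrix},\qquad
yy'=-\pi\,\frac{(\zeta-1)(\zeta-\epsilon)}{\zeta}.
\end{equation}
The element $\iota$ acts by $(\xi,\xi')\mapsto(\xi'/\epsilon,\xi)$. Hence
\begin{equation}\label{eq:iota}
\iota^*y'=y,\qquad\iota^*\zeta=1+\epsilon-\epsilon/\zeta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $K_0$ be the function field of $\Gr(s-2,V_0)$ over $F'$. Give it the valuation of the special fiber of $\Gr(s-2,\Lambda_k\cap V_0)$. Let $v$ be the Gauss extension to the function field $K_0(\zeta,y')$ of $Y_T$ with
\[
v(\zeta)=0,\qquad v(y')=\tfrac12v(\pi).
\]
By \eqref{eq:chart} and \eqref{eq:iota}, we have $v(y)=v(y')$, and $v$ is $\iota$-invariant. So its center $x\in Y_T$ is an $\iota$-stable point of the special fiber.

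The weight one parts of $\CF_{\pm k}$ are subbundles on $Y_T$. They define morphisms to two Grassmannians, on which the entries of $\Xi$ and $\Xi'$ are affine coordinates. These entries are $v$-integral, so they are regular at $x$. In particular $a$ and $a'$ are regular at $x$. Since $aa'=\pi\bar\pi$, the divisor of $\zeta$ near $x$ is supported on the special fiber.

Let $E$ be a component of the special fiber of $Y_T$ through $x$. It is the only component through $x$ of some smooth divisor $Y_i\cap Y_T$. Hence $\iota E=E$, and \eqref{eq:iota} gives
\[
\ord_E\zeta=\ord_E(1+\epsilon-\epsilon/\zeta),\qquad\ord_Ey=\ord_Ey'.
\]
The first equality forces $\ord_E\zeta=0$. This holds for every such $E$, so $\zeta$ is a unit at $x$. Then $\zeta-1$ and $\zeta-\epsilon$ are regular at $x$ and have $v$-valuation zero, so they are units as well. By \eqref{eq:chart},
\[
\ord_E\pi=\ord_Ey+\ord_Ey'=2\ord_Ey .
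\]
Since the ramification index of $F'/F$ is odd, the multiplicity of $E$, and hence that of $Y_i$, is even.
\end{proof}

\section{Applications to Rapoport--Zink spaces}\label{sec:RZ}

\subsection{Semi-stable models}
Assume that $F$ is $p$-adic and $p\neq2$. Let $\mathcal N$ be the flat Rapoport--Zink space, or the flat PEL integral model, attached to the lattice chain of $I$ and the signature $(r,s)$. We regard it over $O_{\breve F}$. Its local model diagram \cite{RZ,PR09} is a formally smooth morphism $\mathcal N\to[M_I^\loc(r,s)/\CG_I]$. When $n$ is even and $m-1\in I$, we follow \cite{PR09} in including $m$ in $I$.

\begin{corollary}
In each case of Theorem \ref{thm:main}\textup{(i)}, there is a projective morphism $\widetilde{\mathcal N}\to\mathcal N$, an isomorphism on generic fibers, such that $\widetilde{\mathcal N}$ has semi-stable reduction over $O_{\breve F}$.
\end{corollary}
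\begin{proof}
With this convention on $I$, the resolution $Y$ constructed above is equivariant for the full group $\CG_I$ and carries a linearized ample line bundle. Let $\widetilde{\mathcal N}$ be the pull-back of $[Y/\CG_I]$, a linear modification in the sense of \cite[\S2]{Pa00}. It is formally smooth over $[Y/\CG_I]$, hence has semi-stable reduction.
\end{proof}

For $p=2$ the same argument applies to any integral model which has such a local model diagram. We do not construct these diagrams here.

\end{document}
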